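\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sech}{sech}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Large-data instability of standing waves\\ for the NLS equation on star graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing nonlinear Schr\"odinger (NLS) equation with nonlinearity $|\Psi|^{2p}\Psi$ on a star graph with a $\delta$ interaction of strength $\alpha\neq0$. Kairzhan showed that the nonsymmetric standing waves for $\alpha<0$, and all standing waves for $\alpha>0$, are orbitally unstable.

We extend this instability from a neighborhood of the wave to the whole phase space. For $0<p<2$, no $L^2$ ball of initial data of radius $r$ can stay close to the wave on a large bounded part of the graph for longer than about $(2/\lambda)\log(1/r)$, where $\lambda$ is the largest unstable eigenvalue. The ball, the starting time and the behavior far from the vertex are arbitrary, and the constant $2/\lambda$ is optimal. The proof uses Hofer's energy--capacity inequality. For all $p>0$, we show that the $H^1$ data which resolve into the wave and radiation of any size (and solitons, if $p\le2$) lie in countably many manifolds of an explicit positive codimension.
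\end{abstract}

\maketitle

\section{Introduction}

The NLS equation on a metric graph models nonlinear waves in branched thin structures. We refer to \cite{BK} for the linear theory and to \cite{KNP} for a survey of standing waves.

Let $\Gamma$ be the star graph made of $N\ge2$ half-lines, and let $\Gamma_R$ be its part within distance $R$ of the vertex. On $L^2(\Gamma)=\oplus_{j=1}^NL^2(\mathbb R^+)$ we write $(\cdot,\cdot)$ for the inner product, which is linear in the first argument, $\langle\cdot,\cdot\rangle$ for its real part, and $\|\cdot\|$ for the norm. The energy space $H^1_\Gamma$ consists of the functions that are $H^1$ on each edge and continuous at the vertex. For $\alpha\neq0$, the Laplacian has the domain
\[
\mathcal D(\Delta)=\Big\{\Psi\in H^1_\Gamma:\ \psi_j\in H^2(\mathbb R^+),\ \sum_{j=1}^N\psi_j'(0)=\alpha\Psi(0)\Big\}.
\]
Our subject is the equation
\begin{equation}\label{nls}
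i\partial_t\Psi=-\Delta\Psi-f(\Psi),\qquad f(z)=(p+1)|z|^{2p}z,\quad p>0.
\end{equation}
It is locally well-posed in $H^1_\Gamma$, with continuous dependence on the data and the blow-up alternative. It conserves the mass $\|\Psi\|^2$ and the energy
$E(\Psi)=\|\Psi'\|^2+\alpha|\Psi(0)|^2-\|\Psi\|_{L^{2p+2}}^{2p+2}$,
see \cite[Theorem 2.1]{GO}. We denote the flow by $S_t$. For $p<2$ it extends to a global flow on $L^2(\Gamma)$, as recalled in Section \ref{s-sep}.

Adami, Cacciapuoti, Finco and Noja \cite{ACFN1,ACFN2} found all standing waves of \eqref{nls} and proved that the symmetric one is stable for $\alpha<0$ and subcritical powers. Kairzhan \cite{K} computed the Morse index of every standing wave. He deduced that the nonsymmetric waves for $\alpha<0$, and all waves for $\alpha>0$, are unstable. Part of this range was treated independently by Angulo Pava and Goloshchapova \cite{AG}. Later, Goloshchapova and Ohta \cite{GO} proved instability by blow-up for the symmetric wave when $\alpha>0$ and $p\ge2$, and at large frequencies when $\alpha<0$ and $p>2$.

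These results produce some small perturbation that leaves the wave. They do not exclude that a large open set of solutions sends its excess mass to infinity and then settles on the wave. Such solutions are never close to the wave in $H^1_\Gamma$, so the local theory of invariant manifolds, developed for NLS equations on $\mathbb R^d$ in \cite{TY,KS,NS}, does not apply to them. For a defocusing wave equation with a potential, Jia, Liu, Schlag and Xu \cite{JLSX} proved that scattering to an unstable state is non-generic. Their proof uses global dispersive estimates, which are not available for \eqref{nls} when $p$ is small.

In the present work we prove that the instability in \cite{K} cannot be suppressed on an open set of large data. The main difficulty is the part of the solution far from the vertex. Its dynamics are unknown, and it might amplify a perturbation faster than the standing wave does and send back waves that cancel the unstable mode. For $p<2$ we avoid analyzing this part. We show, by symplectic rigidity, that every $L^2$ ball of data contains two solutions that differ by a prescribed small rotation at a prescribed time, however late. This leads to a sharp bound for the time that a ball can spend near the wave. For every $p>0$ we also obtain a result in the energy space, with an explicit codimension.

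Section 2 recalls the stationary states, and Section 3 states the results. Section 4 treats the linearized flow, and Section 5 the separation of two solutions. The two nonlinear theorems are proved in Sections 6 and 7.

\section{Stationary states of the NLS equation}

A stationary state is a nonzero $\Phi\in\mathcal D(\Delta)$ for which $e^{i\omega t}\Phi$ solves \eqref{nls}. Put
$\phi_\omega(x)=\omega^{1/2p}\sech^{1/p}(p\sqrt\omega x)$.

\begin{lemma}[{\cite[Theorem 4]{ACFN1}}]
Up to a phase and a permutation of edges, the stationary states are the functions $\Phi_{\omega,K}$ with integer $0\le K<N/2$ and $\omega>\alpha^2/(N-2K)^2$, given by
\[
(\Phi_{\omega,K})_j(x)=\begin{cases}\phi_\omega(x+x_K),&j\le K,\\ \phi_\omega(x-x_K),&j>K,\end{cases}
\qquad \tanh(p\sqrt\omega\,x_K)=\xi:=\frac{\alpha}{(N-2K)\sqrt\omega}.
\]
\end{lemma}

We need the slope of $M(\omega)=\|\Phi_{\omega,K}\|^2$, which was also studied in \cite{ACFN1,AG}.

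\begin{lemma}\label{slope}
There is $\xi_*=\xi_*(p,N,K)$ such that $M'(\omega)$ has the sign of $\xi_*-\xi$. One can take $\xi_*=1$ for $p\le1$. For $p>1$, the number $\xi_*$ lies in $(-1,1)$ and has the sign of $2-p$.
\end{lemma}

\begin{proof}
We have $M=p^{-1}\omega^{1/p-1/2}P(\xi)$, where
\[
P(\xi)=K\int_\xi^1(1-s^2)^{1/p-1}ds+(N-K)\int_{-\xi}^1(1-s^2)^{1/p-1}ds.
\]
Hence $M'$ has the sign of $D=(2/p-1)P-\xi P'$, and
\[
D'(\xi)=(N-2K)(2/p-2)(1-\xi^2)^{1/p-2}.
\]
For $p\le1$, $D$ is nondecreasing and is positive on $(-1,0]$. For $p>1$, it decreases strictly from $+\infty$ to $-\infty$, and $D(0)$ has the sign of $2-p$.
\end{proof}

\section{Main results}

Fix $\Phi=\Phi_{\omega,K}$. The substitution $\Psi=e^{i\omega t}(\Phi+z)$ gives
\begin{equation}\label{pert}
\partial_tz=\cL z+i\mathcal N(z),\qquad |\mathcal N(z)|\le C(|z|^{1+q}+|z|^{1+2p}),\quad q=\min(1,2p).
\end{equation}
Here $\cL=-iL$ and $L(U+iW)=L_+U+iL_-W$ for real $U,W$, with
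\[
L_+=-\Delta+\omega-(2p+1)(p+1)\Phi^{2p},\qquad L_-=-\Delta+\omega-(p+1)\Phi^{2p}.
\]
The essential spectrum of $L_\pm$ is $[\omega,\infty)$. By \cite[Theorem 3.1]{K}, $L_-\ge0$, $\ker L_-$ is spanned by $\Phi$, and $\ker L_+=\{0\}$. The same theorem shows that $L_+$ has $n(L_+)=K+1$ negative eigenvalues if $\alpha<0$, and $n(L_+)=N-K$ if $\alpha>0$. Our starting point follows from this count by the standard index argument, cf.\ \cite{Gr}.

\begin{theorem}\label{thm-count}
The spectrum of $\cL$ in the open right half-plane consists of semisimple real eigenvalues $\lambda_1\le\dots\le\lambda_k$, where
\[
k=\begin{cases}n(L_+)-1,&\xi\le\xi_*,\\ n(L_+),&\xi>\xi_*.\end{cases}
\]
\end{theorem}

We call $\Phi$ \emph{unstable} if $k\ge1$. This includes all states with $\alpha>0$ and all states with $\alpha<0$, $K\ge1$, which is the full range of \cite[Theorem 3.2]{K}. For $0<R\le\infty$, let
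\[
d_R(F)=\min_{\theta\in\mathbb R}\|F-e^{i\theta}\Phi\|_{L^2(\Gamma_R)}.
\]
The following theorem is the main result of the paper.

\begin{theorem}\label{thm-main}
Let $0<p<2$, let $\Phi$ be unstable, and let $0<\mu<\lambda_k$. There are $\eps,C>0$ such that, for all $0<r\le m$, there is a finite $R$ with the following property. For every closed ball $B\subset\{F\in L^2(\Gamma):\|F\|\le m\}$ of radius $r$ and every closed interval $I\subset\mathbb R$ of length
\[
|I|=\frac2\mu\log\frac mr+C,
\]
there exist $F\in B$ and $t\in I$ with $d_R(S_tF)>\eps$.

This assertion is false for every $\mu>\lambda_k$. If $k=0$, it is false for every $\mu>0$.
\end{theorem}

The number $\eps$ does not depend on $r$ or $m$, and no constant depends on the position of $I$. Recall that a set is \emph{meagre} if it is a countable union of nowhere dense sets.

\begin{corollary}\label{cor-L2}
Let $0<p<2$, and fix a function $R(t)\to\infty$, growing as slowly as one wishes. For $F$ outside a meagre subset of $L^2(\Gamma)$, there is no unstable stationary state $\Phi$, of any frequency, such that
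\[
\lim_{t\to+\infty}\ \min_\theta\|S_tF-e^{i\theta}\Phi\|_{L^2(\Gamma_{R(t)})}=0.
\]
\end{corollary}

We turn to the energy space. By a \emph{soliton} we mean a function equal to $e^{i\gamma+iv(x-x_0)/2}\phi_\nu(x-x_0)$ on one edge and to zero on the others. Its center is the point $x_0$ of that edge. Let $\mathcal U(m,\eps)$ be the set of $F\in H^1_\Gamma$ such that $\|F\|_{H^1}\le m$ and
\begin{equation}\label{resol}
\Big\|F-e^{i\theta}\Phi-\sum_{l=1}^JQ_l\Big\|_{L^\infty}\le\eps
\end{equation}
for some $\theta$, some $0\le J\le m$, and some solitons $Q_l$. We require that $|v_l|\le m$, that $1/m\le\nu_l\le m$, and that the centers are at distance at least $1/\eps$ from the vertex and from each other. For $p>2$, where solitons are themselves linearly unstable, we require $J=0$. The remainder in \eqref{resol} need not have small mass or energy.

A solution \emph{resolves to} $\Phi$ if there is $m$ such that, for every $\eps>0$, it lies in $\mathcal U(m,\eps)$ for all large $t$. Put $d_{H^1}(F)=\min_\theta\|F-e^{i\theta}\Phi\|_{H^1}$.

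\begin{theorem}\label{thm-H1}
Let $p>0$, let $\Phi$ be unstable, and let $m>\|\Phi\|_{H^1}$. There are $\eps>0$ and a Lipschitz submanifold $\mathcal M\subset H^1_\Gamma$ of codimension $k$ with the following properties.

\noindent (i) If $S_tF\in\mathcal U(m,\eps)$ for all $t\ge0$, then $F\in\mathcal M$.

\noindent (ii) If $\xi\ne\xi_*$, $F\in\mathcal M$ and $d_{H^1}(F)$ is small enough, then the solution exists for all $t\ge0$ and $\sup_{t\ge0}d_{H^1}(S_tF)\le C\,d_{H^1}(F)$.
\end{theorem}

By (i), every small perturbation of $\Phi$ that is not on $\mathcal M$ leaves a fixed neighborhood of the orbit. By (ii), the codimension $k$ is exact, except possibly at one frequency.

\begin{corollary}\label{cor-H1}
For every $p>0$, the data whose solutions resolve to some unstable stationary state form a meagre subset of $H^1_\Gamma$.
\end{corollary}

\begin{remark}
Kuksin \cite{Ku} used symplectic non-squeezing to exclude uniform asymptotic stability in Hamiltonian PDEs. That obstruction holds for stable and unstable waves alike, and its size shrinks with the ball. The deviation in Theorem \ref{thm-main} has a fixed size, and the theorem characterizes the unstable waves.
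\end{remark}

\begin{remark}
Two questions are left open. The exceptional set in Corollary \ref{cor-L2} depends on the function $R(t)$, and we do not prove that the union over all such functions is meagre. Also, we allow arbitrary behavior far from the vertex only in the $L^2$ topology. In $H^1_\Gamma$ we assume the structure \eqref{resol}.
\end{remark}

\section{Proof of Theorem \ref{thm-count}}

Let $k$ be given by the formula in Theorem \ref{thm-count}, and let $\mathcal H$ be the space of real $U\in H^1_\Gamma$ orthogonal to $\Phi$.

\begin{lemma}\label{modes}
There are $0<\lambda_1\le\dots\le\lambda_k$ and real $U_j,W_j\in\mathcal D(\Delta)$ such that
\[
U_j\in\mathcal H,\quad L_-W_j=\lambda_jU_j,\quad L_+U_j=-\lambda_jW_j,\quad 2\langle U_j,W_l\rangle=\delta_{jl}.
\]
The form of $L_+$ is nonnegative on $\{U\in\mathcal H:U\perp W_1,\dots,W_k\}$. If $\xi\ne\xi_*$, it is $H^1$-coercive there.
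\end{lemma}

\begin{proof}
The function $Z=-\partial_\omega\Phi$ satisfies $L_+Z=\Phi$ and $\langle L_+Z,Z\rangle=-M'/2$. Thus $\mathcal H$ is the orthogonal complement of $Z$ for the nondegenerate form of $L_+$. The negative index of the form on $\mathcal H$ is therefore $n(L_+)-1$ if $M'\ge0$, and $n(L_+)$ otherwise. By Lemma \ref{slope}, it equals $k$.

Set $|U|_*^2=\langle L_-^{-1}U,U\rangle$ on $\mathcal H$. Since $\|U\|^2\le C\|U\|_{H^1}|U|_*$, for large $C_0$ we have
\begin{equation}\label{equiv}
\langle L_+U,U\rangle+C_0|U|_*^2\simeq\|U\|_{H^1}^2.
\end{equation}
So the form is closed and bounded below in the completion of $(\mathcal H,|\cdot|_*)$. The associated self-adjoint operator has exactly $k$ negative eigenvalues $-\lambda_j^2$, with orthogonal eigenvectors $U_j$, and is nonnegative on their orthogonal complement. The eigenvalue equation reads $L_+U_j=-\lambda_j^2L_-^{-1}U_j+c_j\Phi$. Setting $W_j=-L_+U_j/\lambda_j$ and normalizing, we obtain the first two assertions.

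If the form vanishes at an element $U$ of the stated subspace, then $L_+U\in\mathbb R\Phi$, that is, $U\in\mathbb RZ$. When $M'\ne0$ this forces $U=0$. A positive form that is a compact perturbation of a coercive form is coercive.
\end{proof}

Define
\[
Y_j^\pm=U_j\pm iW_j,\qquad a_j^\pm(w)=\langle w,W_j\pm iU_j\rangle,\qquad
\Pi w=w-\sum_{j,\pm}a_j^\pm(w)Y_j^\pm.
\]
The functionals $a_j^\pm$ are dual to the vectors $Y_j^\pm$, and
\[
\cL Y_j^\pm=\pm\lambda_jY_j^\pm,\qquad a_j^\pm(\cL w)=\pm\lambda_ja_j^\pm(w),\qquad a_j^\pm(i\Phi)=0.
\]
In particular, $\Pi$ is a projection commuting with $\cL$. Being a bounded perturbation of $i\Delta$, the operator $\cL$ generates a group on $H^1_\Gamma$, on its dual, and on $L^2(\Gamma)$.

\begin{lemma}\label{poly}
For all $t$, $\|e^{t\cL}\Pi w\|\le C(1+|t|)^3\|w\|$.
\end{lemma}

\begin{proof}
Let $U(t)+iW(t)=e^{t\cL}w$, where $w=\Pi w$, $\|w\|_{H^1}=1$ and $\langle w,\Phi\rangle=0$. Then $U(t)$ stays orthogonal to $\Phi$ and to all $W_j$. Both terms of the conserved quantity $\langle L_+U,U\rangle+\langle L_-W,W\rangle$ are nonnegative, hence bounded. Since $|\partial_tU|_*^2=\langle L_-W,W\rangle$, \eqref{equiv} gives $\|U\|_{H^1}\le C(1+|t|)$. Next, $\partial_t\langle W,\Phi\rangle=-\langle U,L_+\Phi\rangle$ gives $\|W\|_{H^1}\le C(1+|t|)^2$.

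The remaining direction in the range of $\Pi$ is $\Pi\Phi$, since $\langle\Pi\Phi,\Phi\rangle=\|\Phi\|^2$. The previous bound applies to $\cL\Pi\Phi\in H^1_\Gamma$. One integration in time then shows that $e^{t\cL}\Pi$ has norm $O((1+|t|)^3)$ on $H^1_\Gamma$. The identity
$\langle ie^{t\cL}\Pi w,w'\rangle=\langle iw,e^{-t\cL}\Pi w'\rangle$
gives the same bound on the dual space. Interpolation gives it on $L^2(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-count}]
By Lemma \ref{poly}, the spectrum of the complexification of $\cL$ on the range of $\Pi$ is purely imaginary. On the kernel of $\Pi$, the operator is diagonal with eigenvalues $\pm\lambda_j$.
\end{proof}

\begin{remark}\label{line}
For the soliton $\phi_\nu$ on $\mathbb R$ with $p\le2$, the operator $L_+$ is nonnegative on $\phi_\nu^\perp$, see \cite{W}. The proof of Lemma \ref{poly} then applies with $\Pi$ equal to the identity. By scaling and Galilean invariance, the linearized flow about any traveling soliton with $\nu\le m$ has norm at most $C_m(1+|t|)^3$ on $L^2(\mathbb R)$.
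\end{remark}

\section{Separation of solutions}\label{s-sep}

We begin with two properties of the linear group.

\begin{lemma}\label{compact}
(i) $\|e^{it\Delta}F\|_{L^4(0,1;L^\infty)}\le C\|F\|$.

\noindent (ii) Let $1<\beta<\infty$, and let $\partial_t\Psi_n=i\Delta\Psi_n+iG_n$ in the Duhamel sense, with $\Psi_n(0)$ bounded in $L^2$ and $G_n$ bounded in $L^\beta(0,T;L^2)$. Then a subsequence of $\Psi_n$ converges weakly in $L^2$ at each time and strongly in $L^2([0,T]\times\Gamma_R)$ for each $R<\infty$. The limit solves the equation whose source is the weak limit of $G_n$. The same holds, with a limit defined on $\mathbb R$, for translates of $\Psi_n$ by points tending to infinity along an edge.
\end{lemma}

\begin{proof}
Let $\Psi=e^{it\Delta}F$ with $F\in\mathcal D(\Delta)$. Extend $\psi_j$ to $\mathbb R$ by $\psi_j(-x)=\frac2N\sum_l\psi_l(x)-\psi_j(x)$ for $x>0$. The extension is continuous, and its derivative jumps by $\frac{2\alpha}N\Psi(t,0)$ at the origin. Hence
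\[
\psi_j(t)=e^{it\partial_x^2}\psi_j(0)-\frac{2i\alpha}N\int_0^t\Psi(s,0)\,e^{i(t-s)\partial_x^2}\delta_0\,ds.
\]
The last term is bounded pointwise by $C\int_0^t(t-s)^{-1/2}\|\Psi(s)\|_{L^\infty}ds$. The Strichartz estimate on $\mathbb R$ and Young's inequality give (i) on a short interval, and we iterate.

By Plancherel's theorem in $s$, the last term is also bounded in $H^{1/2}(\mathbb R)$ by $C\|\Psi(\cdot,0)\|_{L^2(0,1)}$ for $0\le t\le1$. Combining this with local smoothing on $\mathbb R$ \cite[Chapter 4]{LP}, we get
\[
\|e^{it\Delta}F\|_{L^2(0,1;H^{1/2}(\Omega))}\le C\|F\|
\]
uniformly over unit intervals $\Omega$ of the edges. By Minkowski's inequality, $\Psi_n$ is bounded in $L^2(0,T;H^{1/2}(\Omega))$, while $\partial_t\Psi_n$ is bounded in $L^\beta(0,T;H^{-2}(\Omega))$. The Aubin--Lions lemma gives the strong convergence in (ii). The other assertions follow by passing to weak limits in the equation.
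\end{proof}

Let $p<2$ and $X_I=C(I;L^2)\cap L^4(I;L^\infty)$. H\"older's inequality gives
\[
\|f(\Psi)-f(\tilde\Psi)\|_{L^1(I;L^2)}\le C|I|^{1-p/2}\big(\|\Psi\|_{X_I}+\|\tilde\Psi\|_{X_I}\big)^{2p}\|\Psi-\tilde\Psi\|_{X_I}.
\]
With Lemma \ref{compact}(i), the usual contraction argument yields a unique local solution in $X_I$. Its mass is conserved because $\langle if(\Psi),\Psi\rangle=0$. Thus $S_t$ is a global flow on $L^2(\Gamma)$, and the solution map into $X_I$ is Lipschitz on bounded sets for every compact $I$.

Choose $\chi_\ell\in C_c^\infty(0,\infty)$ with $0\le\chi_\ell\le1$ and $\chi_\ell=1$ on $[1/\ell,\ell]$. Let $S_t^\ell$ be the flow with the smooth, globally Lipschitz nonlinearity $f_\ell(z)=\chi_\ell(|z|^2)f(z)$. It conserves mass. Since $|f_\ell|\le|f|$, its solutions obey bounds in $X_I$ that are uniform in $\ell$.

\begin{lemma}\label{weak}
Let $p<2$ and $F_\ell\rightharpoonup F$ in $L^2(\Gamma)$. Then $S_tF_\ell\rightharpoonup S_tF$ and $S_t^\ell F_\ell\rightharpoonup S_tF$ for every $t$.
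\end{lemma}

\begin{proof}
In both cases the nonlinear terms are bounded in $L^{2/p}(I;L^2)$. By Lemma \ref{compact}(ii), every subsequence of the solutions has a further subsequence that converges almost everywhere, and weakly at each time, to some $\Psi$. The nonlinear terms then converge weakly to $f(\Psi)$, and $\Psi\in X_I$ by Fatou's lemma. Uniqueness gives $\Psi(t)=S_tF$.
\end{proof}

We return to general $p>0$. If $(F,\Phi)\ne0$, put
\[
w[F]=e^{-i\arg(F,\Phi)}F-\Phi,\qquad\text{so that}\quad\langle w[F],i\Phi\rangle=0.
\]
Fix $\mu\in(0,\lambda_k)$. Let $a=(a_j^+)_{\lambda_j>\mu}$, and let $\mu_+$ be the smallest $\lambda_j>\mu$. By Lemma \ref{poly}, for $t\ge0$,
\begin{equation}\label{dich}
|a(e^{t\cL}w)|\ge e^{\mu_+t}|a(w)|,\qquad
\|e^{t\cL}w\|\le C\big(|a(e^{t\cL}w)|+e^{\mu t}\|w\|\big).
\end{equation}
The next lemma is a cone condition in the spirit of \cite{BJ}. In it, $\mathcal V(\eps)$ denotes one of two sets:
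\begin{itemize}
\item[(a)] $\{F\in L^2(\Gamma):d_\infty(F)\le\eps\}$, with $p<2$;
\item[(b)] $\mathcal U(m,\eps)$, with $p>0$ and $m$ fixed.
\end{itemize}

\begin{lemma}\label{cone}
For every sufficiently large $\kappa$ there are $\tau,\eps>0$ with the following property. Let $\Psi,\tilde\Psi$ be solutions lying in $\mathcal V(\eps)$ for $0\le t\le\tau$, and let $y(t)=w[\Psi(t)]-w[\tilde\Psi(t)]$. If $\|y(0)\|\le\kappa|a(y(0))|$, then
\[
\|y(\tau)\|\le\kappa|a(y(\tau))|\qquad\text{and}\qquad|a(y(\tau))|\ge e^{\mu\tau}|a(y(0))|.
\]
\end{lemma}

\begin{proof}
Given $\kappa>1$, define $\tau$ by $e^{(\mu_+-\mu)\tau}=\kappa$. Suppose the conclusion fails for pairs $\Psi_n,\tilde\Psi_n$ with $\eps_n\to0$. Then $y_n(0)\ne0$. We pass to subsequences freely, and the constants $C,C_1,C_2$ below do not depend on $\kappa$ or $\tau$.

Multiply each solution by a constant phase so that its inner product with $\Phi$ is positive at $t=0$. Both initial data then converge weakly to $\Phi$, and their difference is $y_n(0)$. Hence $\|y_n(0)\|\le\kappa|a(y_n(0))|\to0$. The function
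$\zeta_n=e^{-i\omega t}(\Psi_n-\tilde\Psi_n)/\|y_n(0)\|$
solves
\[
\partial_t\zeta_n=i(\Delta-\omega)\zeta_n+iV_n\zeta_n,\qquad
V_n=\int_0^1f'\big(e^{-i\omega t}(s\Psi_n+(1-s)\tilde\Psi_n)\big)\,ds,
\]
where $f'$ is the real differential of $f$.

\emph{Step 1: the potential.} In case (a), both solutions converge to $e^{i\omega t}\Phi$ in $X_{[0,\tau]}$, and we set $J=0$.

In case (b), we may assume that the number $J$ and the edges of the solitons of $\Psi_n(0)$ are fixed, and that their parameters $\gamma_l,v_l,\nu_l$ converge. Let $Q^l(t)$ be the limiting traveling solitons on $\mathbb R$, initially centered at $0$. Let $Q^l_n(t)$ be their translates to the centers in \eqref{resol}. Then
\[
\Psi_n-e^{i\omega t}\Phi-\sum_lQ_n^l\to0\quad\text{uniformly on }[0,\tau]\times\Gamma.
\]
Indeed, around any sequence of points, the $H^1$ bound and the equation give a locally uniform limit. This limit is a bounded $H^1$ solution on $\Gamma$ or $\mathbb R$ whose initial value is $\Phi$, a soliton, or zero, and uniqueness identifies it. The same convergence holds for $\tilde\Psi_n$, because $\|y_n(0)\|\to0$.

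In both cases $V_n$ is bounded in $L^\beta(0,\tau;L^\infty)$ for some $\beta>1$, and
\begin{equation}\label{pot}
V_n-f'(\Phi)-\sum_{l=1}^Jf'(e^{-i\omega t}Q_n^l)\to0\quad\text{in }L^1(0,\tau;L^\infty).
\end{equation}

\emph{Step 2: the difference.} By Gronwall's inequality, $\zeta_n$ is bounded in $L^\infty(0,\tau;L^2)$. Lemma \ref{compact}(ii) gives a limit $\zeta^0$ of $\zeta_n$ and limits $\zeta^1,\dots,\zeta^J$ of its translates to the centers, all with $\|\zeta^l(0)\|\le1$. We have $\zeta^0(t)=e^{t\cL}\zeta^0(0)$. For $l\ge1$, $e^{i\omega t}\zeta^l$ solves the linearized equation about $Q^l$.

The limiting potentials decay at infinity. So \eqref{pot} and the strong local convergence yield
\[
\|\zeta_n(\tau)\|^2-1=2\int_0^\tau\langle iV_n\zeta_n,\zeta_n\rangle\,dt\longrightarrow
\sum_{l=0}^J\big(\|\zeta^l(\tau)\|^2-\|\zeta^l(0)\|^2\big).
\]
Put $A=|a(\zeta^0(\tau))|$. Since $|a(\zeta^0(0))|\ge1/\kappa$, \eqref{dich} and Remark \ref{line} give
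\begin{equation}\label{A}
A\ge e^{\mu_+\tau}|a(\zeta^0(0))|\ge e^{\mu\tau},\qquad
\limsup_n\|\zeta_n(\tau)\|\le C\big(A+e^{\mu\tau}\big)\le C_1A.
\end{equation}

\emph{Step 3: the phases.} Both $e^{-i\omega\tau}\Psi_n(\tau)$ and $e^{-i\omega\tau}\tilde\Psi_n(\tau)$ converge weakly to $\Phi$. Let $c_n,\tilde c_n\to1$ be the unimodular factors that make their inner products with $\Phi$ positive. Then
\[
\hat y_n:=\frac{y_n(\tau)}{\|y_n(0)\|}=c_n\zeta_n(\tau)+b_ne^{-i\omega\tau}\tilde\Psi_n(\tau),
\qquad b_n=\frac{c_n-\tilde c_n}{\|y_n(0)\|}.
\]
For large $n$ we have $|b_n|\le C\|\zeta_n(\tau)\|$. Also $\operatorname{Re}b_n\to0$, because $c_n$ and $\tilde c_n$ tend to $1$ along the unit circle. Since $a(i\Phi)=0$, it follows that
\[
|a(\hat y_n)|\to A,\qquad\limsup_n\|\hat y_n\|\le C_2A.
\]
By \eqref{A}, $A>e^{\mu\tau}\lim_n|a(\zeta_n(0))|$. If $\kappa>C_2$, both conclusions of the lemma therefore hold for large $n$, a contradiction.
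\end{proof}

In what follows, $Y_j$ denotes $Y_j^+$ minus the real multiple of $i\Phi$ that makes $(Y_j,\Phi)=0$. We still have $a_l^+(Y_j)=\delta_{jl}$.

\section{Proof of Theorem \ref{thm-main}}

We use the following case of the energy--capacity inequality.

\begin{theorem}[Hofer \cite{H}; see {\cite[Chapter 5]{HZ}}]\label{hofer}
Let $H\in C_c^\infty(\mathbb C^n;\mathbb R)$, and let $\varphi$ be the time-one map of $\dot z=-i\nabla H(z)$. If $\max H-\min H<\pi r^2$, then $\varphi(B)\cap B\ne\emptyset$ for every ball $B$ of radius $r$.
\end{theorem}

The next lemma transfers this inequality to \eqref{nls}. Its smallness condition does not involve the time $T$. The idea of taking weak limits of finite-dimensional witnesses comes from the proof of non-squeezing for the cubic NLS on the line by Killip, Visan and Zhang \cite{KVZ}.

\begin{lemma}\label{kick}
Let $p<2$, and let $B\subset\{\|F\|\le m\}$ be a closed ball of radius $r$ in $L^2(\Gamma)$. Let $\cA$ be a complex-linear skew-adjoint operator of finite rank, with range in $H^1_\Gamma$ and $\|\cA\|\le r^2/m^2$. Then for every $T\in\mathbb R$ there are $F,\tilde F\in B$ with
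\[
S_T\tilde F=e^{\cA}S_TF.
\]
\end{lemma}

\begin{proof}
Since $B$ is weakly compact, Lemma \ref{weak} reduces the claim to the same claim for $S_T^\ell$ with $\ell$ fixed. Put $\cA_T=e^{-iT\Delta}\cA e^{iT\Delta}$. Choose increasing finite-dimensional complex subspaces $E_n\subset H^1_\Gamma$ that contain the range of $\cA_T$ and whose union is dense in $L^2(\Gamma)$. Give them the $L^2$ inner product, and let $P_n$ be the orthogonal projections. On $E_n$ consider
\begin{equation}\label{gal}
\dot z=iP_ne^{-it\Delta}f_\ell(e^{it\Delta}z).
\end{equation}
This system is Hamiltonian, since $f_\ell$ is a gradient. It is smooth in $z$, continuous in $t$, and conserves $\|z\|$. Its map $\sigma_n$ from time $0$ to time $T$ is therefore a norm-preserving symplectic diffeomorphism of $E_n$.

Let $0\le\chi\le1$ be smooth, equal to $1$ near $[0,m^2]$ and to $0$ on $[2m^2,\infty)$. Set
\[
H(z)=\tfrac12\chi(\|z\|^2)\langle i\cA_Tz,z\rangle.
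\]
The time-one map $\varphi$ of $H$ equals $e^{\cA_T}$ on $\{\|z\|\le m\}$, and
\[
\max H-\min H\le2m^2\|\cA\|<\pi r^2.
\]
The Hamiltonian $H\circ\sigma_n$ has the same oscillation and generates $\sigma_n^{-1}\varphi\sigma_n$. Apply Theorem \ref{hofer} to it and to the ball $P_nB\subset E_n$, which has radius $r$ and lies in $\{\|z\|\le m\}$. We obtain $F_n,\tilde F_n\in P_nB$ with
\begin{equation}\label{pair}
e^{iT\Delta}\sigma_n(\tilde F_n)=e^{\cA}e^{iT\Delta}\sigma_n(F_n).
\end{equation}
Along a subsequence, $F_n\rightharpoonup F\in B$ and $\tilde F_n\rightharpoonup\tilde F\in B$.

Let $z_n$ solve \eqref{gal} with $z_n(0)=F_n$. Then $\Psi_n=e^{it\Delta}z_n$ satisfies the hypotheses of Lemma \ref{compact}(ii) with $\beta=2$ and
\[
G_n=e^{it\Delta}P_ne^{-it\Delta}f_\ell(\Psi_n).
\]
Let $\Psi$ be a limit given by that lemma. Strong local convergence implies $f_\ell(\Psi_n)\rightharpoonup f_\ell(\Psi)$. Moreover $G_n-f_\ell(\Psi_n)\rightharpoonup0$, because $P_n$ tends strongly to the identity. Hence $\Psi(t)=S_t^\ell F$, and $e^{iT\Delta}\sigma_n(F_n)\rightharpoonup S_T^\ell F$. The same argument applies to $\tilde F_n$. It remains to take weak limits in \eqref{pair}.
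\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Define
\[
\cA F=\|\Phi\|^{-2}\big[(F,\Phi)Y_k-(F,Y_k)\Phi\big].
\]
This operator is skew-adjoint and complex-linear, and $\cA\Phi=Y_k$. The map $w[\cdot]$ is invariant under constant phases and smooth near $\Phi$ in $L^2(\Gamma)$. Its differential at $\Phi$ fixes $Y_k$. Therefore
\[
y:=w[e^{\eta\cA}G]-w[G]=\eta\big(Y_k+O(d_\infty(G)+\eta)\big)\quad\text{in }L^2(\Gamma).
\]
So there is $0<\eta_0\le\min(1,\|\cA\|^{-1})$ such that
\begin{equation}\label{start}
|a(y)|\ge\eta/2,\qquad\|y\|\le4\|Y_k\|\,|a(y)|
\end{equation}
whenever $0<\eta\le\eta_0$ and $d_\infty(G)\le\eta_0$.

Apply Lemma \ref{cone}(a) with a large $\kappa\ge4\|Y_k\|$ to obtain $\tau$ and $\eps$. Decrease $\eps$ so that $\eps\le\eta_0$ and so that $d_\infty(G)\le\eps$ implies $|a(w[G])|\le1/2$. Given $0<r\le m$, set
\[
\eta=\eta_0\frac{r^2}{m^2},\qquad s=\frac1\mu\log\frac2\eta+\tau=\frac2\mu\log\frac mr+C.
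\]

Suppose that no $R$ has the required property. Then for each $n$ there are an admissible ball $B_n$ and a time $T_n$ such that
\[
d_n(S_tF)\le\eps\quad\text{for all }F\in B_n\text{ and }t\in[T_n,T_n+s].
\]
By Lemma \ref{kick}, the set $S_{T_n}B_n$ contains a pair of the form $G_n$, $e^{\eta\cA}G_n$. As $\|G_n\|\le m$, we may assume $G_n\rightharpoonup G$. Each $d_R$ is weakly lower semicontinuous, and $d_R$ increases to $d_\infty$ as $R\to\infty$. Hence Lemma \ref{weak} gives
\[
d_\infty(S_tG)\le\eps,\qquad d_\infty(S_te^{\eta\cA}G)\le\eps\qquad(0\le t\le s).
\]
By \eqref{start}, we can apply Lemma \ref{cone} to these two solutions $j=\lfloor s/\tau\rfloor$ times. Since $j\tau>s-\tau$, we get
\[
1\ge|a(y(j\tau))|\ge\tfrac12\eta e^{\mu j\tau}>1,
\]
a contradiction.

For the optimality, let $\mu>\mu'>\lambda_k$, where $\lambda_k$ means $0$ if $k=0$. By Lemma \ref{poly} there is $\tau$ with $\|e^{\pm\tau\cL}\|\le\frac12e^{\mu'\tau}$. For small $z(0)$, the solution of \eqref{pert} satisfies
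\[
\|z\|_{X_{[-\tau,\tau]}}\le C\|z(0)\|,\qquad z(\pm\tau)=e^{\pm\tau\cL}z(0)+o(\|z(0)\|).
\]
Thus $\|z(\pm\tau)\|\le e^{\mu'\tau}\|z(0)\|$. Fix any $\eps>0$ and iterate. All solutions from the ball of radius $r$ about $\Phi$ satisfy $d_\infty\le\eps$ for $|t|\le\frac1{\mu'}\log\frac1r-C_\eps$. With $m=\|\Phi\|+1$ and $r$ small, this interval is longer than $\frac2\mu\log\frac mr+C$ for any given $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-L2}]
For an unstable $\Phi$, let $\eps_\Phi$ be given by Theorem \ref{thm-main} with $\mu=\lambda_k/2$. The set
\[
\mathcal F_{\Phi,j}=\{F:\ d_{R(t)}(S_tF)\le\eps_\Phi\text{ for all }t\ge j\}
\]
is closed. It contains no ball, since we may apply the theorem on an interval $I\subset[j,\infty)$ where $R(t)\ge R$. By separability, countably many of the open $L^2$ balls with center $\Phi$ and radius $\eps_\Phi/2$ cover all unstable states. The corresponding sets $\mathcal F_{\Phi,j}$, $j\in\mathbb N$, cover the exceptional data.
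\end{proof}

\section{Proof of Theorem \ref{thm-H1}}

Take $\mu<\lambda_1$, so that $a=(a_1^+,\dots,a_k^+)$, and put $a^-=(a_1^-,\dots,a_k^-)$. Let
\[
\Sigma=\{z\in H^1_\Gamma:\ \langle z,i\Phi\rangle=0,\ a(z)=0\}.
\]
The formula
\begin{equation}\label{chart}
F=e^{i\theta}\Big(\Phi+z+\sum_jb_jY_j\Big),\qquad z\in\Sigma,\quad\langle\Phi+z,\Phi\rangle>0,\quad b\in\mathbb R^k,
\end{equation}
with $\theta\in\mathbb R/2\pi\mathbb Z$, defines smooth coordinates on $\{F\in H^1_\Gamma:(F,\Phi)\ne0\}$. In them, $b=a(w[F])$. We first construct trapped solutions by Wa\.zewski's retraction argument.

\begin{lemma}\label{trap}
Let $\xi\ne\xi_*$. For every small $z\in\Sigma$ there is $b$ such that the solution with initial value \eqref{chart} exists for all $t\ge0$ and satisfies $d_{H^1}(S_tF)\le C\|z\|_{H^1}$.
\end{lemma}

\begin{proof}
Consider a solution for which $w(t)=w[\Psi(t)]$ is small in $H^1_\Gamma$. It satisfies
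\[
\partial_tw=\cL w+i\mathcal N(w)-i\vartheta(\Phi+w)
\]
with a real $\vartheta(t)$. Differentiating $\langle w,i\Phi\rangle=0$ shows that $\vartheta=O(\|w\|_{H^1})$. Hence
\begin{equation}\label{ode}
\frac{d}{dt}a_j^\pm(w)=\pm\lambda_ja_j^\pm(w)+O(\|w\|_{H^1}^{1+q}).
\end{equation}
Lemma \ref{modes}, applied after subtracting multiples of $\Pi\Phi$ and $i\Phi$, gives
\[
c\|\Pi w\|_{H^1}^2\le\langle L\Pi w,\Pi w\rangle+C|(\Pi w,\Phi)|^2.
\]
The conserved quantities $E+\omega\|\cdot\|^2$ and $\|\cdot\|^2$ differ from their values at $\Phi$ by
\[
\langle L\Pi w,\Pi w\rangle-2\sum_j\lambda_ja_j^+(w)a_j^-(w)+O(\|w\|_{H^1}^{2+q})
\qquad\text{and}\qquad2\langle w,\Phi\rangle+\|w\|^2,
\]
respectively. As long as $w$ stays small, it follows that
\begin{equation}\label{energy}
\|w(t)\|_{H^1}\le C\big(\|w(0)\|_{H^1}+|a(w(t))|+|a^-(w(t))|\big).
\end{equation}

If $z=0$, take $b=0$. Otherwise let $\delta=\|z\|_{H^1}$ and $|b|\le\delta$. By \eqref{ode},
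\[
|a^-(w(t))|\le C\delta+C\sup_{[0,t]}\|w\|_{H^1}^{1+q}.
\]
Together with \eqref{energy} and a continuity argument, this gives $\|w(t)\|_{H^1}\le C\delta$ as long as $|a(w)|\le2\delta$. During this time, whenever $|a(w)|=\delta$,
\[
\frac d{dt}|a(w)|\ge\lambda_1\delta-C\delta^{1+q}>0.
\]

Suppose that for every $|b|\le\delta$ there is a first time $t_b\ge0$ with $|a(w(t_b))|=\delta$. The crossing is transversal, so $t_b$ is continuous in $b$. Then $b\mapsto a(w(t_b))$ retracts a closed ball of $\mathbb R^k$ onto its boundary, which is impossible. So for some $b$ we have $|a(w(t))|<\delta$ throughout the forward lifespan. This solution is bounded, hence global, and satisfies the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-H1}]
Apply Lemma \ref{cone}(b) with a large $\kappa\ge1+\sum_j\|Y_j\|$. Let $\mathcal T$ be the set of $F$ with $S_tF\in\mathcal U(m,\eps)$ for all $t\ge0$. Take $F,\tilde F\in\mathcal T$ with coordinates $(\theta,z,b)$ and $(\tilde\theta,\tilde z,\tilde b)$, and suppose $b\ne\tilde b$. The quantity $|a(y(t))|$ is bounded. So the cone condition must fail at $t=0$, since otherwise iteration of Lemma \ref{cone} would make it grow exponentially. Thus
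\[
\kappa|b-\tilde b|<\|y(0)\|\le\|z-\tilde z\|+(\kappa-1)|b-\tilde b|.
\]
In all cases, $|b-\tilde b|\le\|z-\tilde z\|$. Hence $b=h(z)$ on $\mathcal T$, where $h$ is a Lipschitz function on a subset of $\Sigma$. Extend each component of $h$ to a Lipschitz function on $\Sigma$, and let $\mathcal M$ be the set \eqref{chart} with $b=h(z)$. This proves (i).

For (ii), let $F\in\mathcal M$ be close to the orbit, so that $\|z\|_{H^1}\le Cd_{H^1}(F)$. The initial value given by Lemma \ref{trap} for the same $\theta$ and $z$ belongs to $\mathcal T$. It therefore has $b=h(z)$ and coincides with $F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-H1}]
Fix an integer $m$. For each unstable $\Phi$ with $\|\Phi\|_{H^1}<m$, take $\eps_\Phi$ and $\mathcal M_\Phi$ from Theorem \ref{thm-H1}. Countably many of the open $L^\infty$ balls with center $\Phi$ and radius $\eps_\Phi/2$ cover these states.

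A solution that resolves to one of these states, with parameter $m$, eventually stays in the set $\mathcal U(m,\eps_\Phi)$ of one of the chosen centers $\Phi$. Its initial value then lies in $S_j^{-1}(\mathcal M_\Phi)$ for some $j\in\mathbb N$. The map $S_j$ is a homeomorphism between open subsets of $H^1_\Gamma$. So $S_j^{-1}(\mathcal M_\Phi)$ is a topological submanifold of positive codimension and is nowhere dense. Taking the union over $m$, $j$ and the chosen centers completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACFN1} R. Adami, C. Cacciapuoti, D. Finco, D. Noja, \emph{Variational properties and orbital stability of standing waves for NLS equation on a star graph}, J. Differential Equations \textbf{257} (2014), 3738--3777.

\bibitem{ACFN2} R. Adami, C. Cacciapuoti, D. Finco, D. Noja, \emph{Stable standing waves for a NLS on star graphs as local minimizers of the constrained energy}, J. Differential Equations \textbf{260} (2016), 7397--7415.

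\bibitem{AG} J. Angulo Pava, N. Goloshchapova, \emph{On the orbital instability of excited states for the NLS equation with the $\delta$-interaction on a star graph}, Discrete Contin. Dyn. Syst. \textbf{38} (2018), 5039--5066.

\bibitem{BJ} P. Bates, C. K. R. T. Jones, \emph{Invariant manifolds for semilinear partial differential equations}, Dynamics Reported \textbf{2} (1989), 1--38.

\bibitem{BK} G. Berkolaiko, P. Kuchment, \emph{Introduction to Quantum Graphs}, Amer. Math. Soc., 2013.

\bibitem{GO} N. Goloshchapova, M. Ohta, \emph{Blow-up and strong instability of standing waves for the NLS-$\delta$ equation on a star graph}, Nonlinear Anal. \textbf{196} (2020), 111753; arXiv:1908.07122.

\bibitem{Gr} M. Grillakis, \emph{Linearized instability for nonlinear Schr\"odinger and Klein--Gordon equations}, Comm. Pure Appl. Math. \textbf{41} (1988), 747--774.

\bibitem{H} H. Hofer, \emph{On the topological properties of symplectic maps}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 25--38.

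\bibitem{HZ} H. Hofer, E. Zehnder, \emph{Symplectic Invariants and Hamiltonian Dynamics}, Birkh\"auser, 1994.

\bibitem{JLSX} H. Jia, B. Liu, W. Schlag, G. Xu, \emph{Generic and non-generic behavior of solutions to defocusing energy critical wave equation with potential in the radial case}, Int. Math. Res. Not. (2017), 5977--6035.

\bibitem{K} A. Kairzhan, \emph{Orbital instability of standing waves for NLS equation on star graphs}, Proc. Amer. Math. Soc. \textbf{147} (2019), 2911--2924; arXiv:1712.02773.

\bibitem{KNP} A. Kairzhan, D. Noja, D. E. Pelinovsky, \emph{Standing waves on quantum graphs}, J. Phys. A \textbf{55} (2022), 243001.

\bibitem{KVZ} R. Killip, M. Visan, X. Zhang, \emph{Symplectic non-squeezing for the cubic NLS on the line}, Int. Math. Res. Not. (2019), 1312--1332.

\bibitem{KS} J. Krieger, W. Schlag, \emph{Stable manifolds for all monic supercritical focusing nonlinear Schr\"odinger equations in one dimension}, J. Amer. Math. Soc. \textbf{19} (2006), 815--920.

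\bibitem{Ku} S. B. Kuksin, \emph{Infinite-dimensional symplectic capacities and a squeezing theorem for Hamiltonian PDE's}, Comm. Math. Phys. \textbf{167} (1995), 531--552.

\bibitem{LP} F. Linares, G. Ponce, \emph{Introduction to Nonlinear Dispersive Equations}, 2nd ed., Springer, 2015.

\bibitem{NS} K. Nakanishi, W. Schlag, \emph{Global dynamics above the ground state energy for the cubic NLS equation in 3D}, Calc. Var. Partial Differential Equations \textbf{44} (2012), 1--45.

\bibitem{TY} T.-P. Tsai, H.-T. Yau, \emph{Stable directions for excited states of nonlinear Schr\"odinger equations}, Comm. Partial Differential Equations \textbf{27} (2002), 2363--2402.

\bibitem{W} M. I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. \textbf{16} (1985), 472--491.

\end{thebibliography}

\end{document}
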